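\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Uniqueness for a\\ Stochastic Inviscid Dyadic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbato, Flandoli and Morandin proved uniqueness in law for the exponentially
integrable solutions of a dyadic model with formally conservative noise. We give
a short proof which uses only finite dimensional stochastic calculus. Every
solution is compared directly with the Galerkin truncation, by one energy
estimate and one small Girsanov shift. No moment condition is needed: it is
enough that the energy be almost surely integrable in time.
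\end{abstract}

\section{Introduction}

The inviscid dyadic model is the system
\begin{equation}\label{det}
\frac{dX_n}{dt}=k_{n-1}X_{n-1}^2-k_nX_nX_{n+1},\qquad X_n(0)=x_n,\qquad n\ge1,
\end{equation}
where $k_n>0$ for $n\geq1$, and $k_0=0$, $X_0=0$. It imitates the energy cascade
of the 3D Euler equations. Although the energy $\sum_nX_n^2$ is formally
conserved, solutions in $l^2$ need not be unique: counterexamples with
$k_n=\lambda^n$, $\lambda>1$, are given in \cite{BFM-det}.

Barbato, Flandoli and Morandin \cite{BFM} introduced the random perturbation
\begin{equation}\label{strat}
dX_n=\left(k_{n-1}X_{n-1}^2-k_nX_nX_{n+1}\right)dt
+\sigma k_{n-1}X_{n-1}\circ dW_{n-1}-\sigma k_nX_{n+1}\circ dW_n,
\end{equation}
where $\sigma\ne0$ and the $W_n$ are independent Brownian motions. Their main
theorem is that exponentially integrable solutions of (\ref{strat}) are unique
in law; the definitions are recalled in Section \ref{sect Ito}. We give a
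simpler proof, which also dispenses with exponential integrability.

\begin{theorem}\label{main}
Let $(k_n)_{n\ge1}$ be any positive sequence, and let $\sigma\neq0$, $T>0$ and
$x\in l^2$. All weak solutions of (\ref{strat}) on $[0,T]$ which start from $x$
and satisfy
\begin{equation}\label{finite}
\int_0^T\sum_{n=1}^\infty X_n^2(t)\,dt<\infty\quad\text{a.s.}
\end{equation}
have the same law on $C([0,T];\mathbb{R})^{\mathbb{N}}$. In particular, weak
uniqueness holds in the class of exponentially integrable solutions.
\end{theorem}

The proof has two steps. A solution $X$ satisfies linear equations driven by
$dB_n=dW_n+\sigma^{-1}X_n\,dt$. Let $Z$ solve the first $N$ of them, with the
same $B$ and with $Z_{N+1}=0$. In Section \ref{sect linear} we show that $X-Z$
is small for suitable large $N$. In Section \ref{sect Girsanov} we observe that
$Z$ also solves the \emph{nonlinear} Galerkin system, with the noise shifted by
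$\sigma^{-1}(X-Z)\,dt$. This shift is small, so the law of $X$ is close to the
Galerkin law, which does not depend on $X$.

The proof in \cite{BFM} takes a longer route. An infinite dimensional Girsanov
transform turns all the $B_n$ into Brownian motions. Second and fourth moment
bounds are carried over to the new measure, and pathwise uniqueness is proved for
the infinite linear system. An infinite dimensional Yamada--Watanabe theorem is
then applied, once to the solution and once to the solution together with the
martingale that defines the density. The later treatments known to us, of this
model and its relatives, also pass through an infinite linear system
\cite{Fla,Bia,BM,LW}. Here we need no uniqueness theorem for such a system, no
transfer of moments, no Yamada--Watanabe argument and no identification of a
density.

Two ingredients come from \cite{BFM}. One is the absorption of the nonlinearity
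into the noise, an idea that goes back to Malliavin (see the account in
\cite{GL}). The other is the energy balance of Lemma \ref{lem energy}, whose
expectation is the basis of the linear uniqueness proof in \cite{BFM}. The scheme
of steering a well posed approximation towards a given weak solution, and paying
for the control by Girsanov's theorem, is the generalized coupling method of
Kulik and Scheutzow \cite{KS}. They work with a nondegenerate noise and a damping
control. In our case the noise is degenerate, and the control is chosen to make
the equation for the error linear. Exponential weights and concave functions of
the error are familiar devices in uniqueness proofs. What we add is this choice
of coupling and the estimate of Lemma \ref{lem approx}, which holds under the
original probability.

Exponential moments can also be avoided within the earlier scheme, by a
localization argument of Liptser--Shiryaev type \cite{Fer}. Galeati and Luo
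\cite{GL} did so for some 2D fluid equations. Pathwise uniqueness for
(\ref{strat}), listed as open in \cite{CDF}, is not addressed here.

\section{It\^o formulation}\label{sect Ito}

As in \cite{BFM}, equation (\ref{strat}) is understood in the It\^o form
\begin{equation}\label{ito}
\begin{split}
dX_n={}&\left(k_{n-1}X_{n-1}^2-k_nX_nX_{n+1}\right)dt
-\frac{\sigma^2}{2}\left(k_{n-1}^2+k_n^2\right)X_n\,dt\\
&+\sigma k_{n-1}X_{n-1}\,dW_{n-1}-\sigma k_nX_{n+1}\,dW_n .
\end{split}
\end{equation}
We write $|\cdot|$ for the norm of $l^2$, and regard $\mathbb{R}^N$ as a subspace
of $l^2$.

\begin{definition}
A \emph{weak solution} on $[0,T]$ starting from $x$ consists of a probability
space with a right-continuous filtration $(\Omega,F_t,P)$, independent
$F_t$-Brownian motions $(W_n)_{n\geq1}$, and an $l^2$-valued process $X$ with
continuous adapted components, such that $X(0)=x$ and (\ref{ito}) holds for all
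$n\ge1$. It is \emph{exponentially integrable} if, for every $i$,
\[
E\bigg[e^{\sigma^{-2}\int_0^T|X|^2dt}\Big(1+\int_0^TX_i^4\,dt\Big)^2\bigg]<\infty .
\]
\end{definition}

Exponential integrability clearly implies (\ref{finite}). Under (\ref{finite}),
$X$ is a random element of the separable Hilbert space
\[
H=L^2(0,T;l^2),\qquad \|y\|^2=\int_0^T|y(t)|^2\,dt .
\]
Replacing $(X_n,k_n,W_n)$ by
$(X_n/|\sigma|,\,|\sigma|k_n,\,\mathrm{sign}(\sigma)W_n)$, we may and do assume
that $\sigma=1$. We also add the null sets to the filtration.

Besides It\^o's formula, we use three textbook facts, all in finite dimension.
\begin{itemize}
\item[(a)] A linear system with constant coefficients, driven by continuous
semimartingales, has a unique solution for each initial point
\cite[Ch.~IX, \S2]{RY}.
\item[(b)] An equation with locally Lipschitz coefficients, driven by a given
Brownian motion, has a solution up to an explosion time. Any process which solves
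it up to a stopping time, from the same point, agrees with this solution up to
that time. The law of the solution depends only on the coefficients and the
initial point \cite[Ch.~IV]{IW}.
\item[(c)] If $W$ is a Brownian motion in $\mathbb{R}^N$ and $u$ is progressively
measurable with $\int_0^T|u|^2dt\le1$, then
$D=\exp(-\int_0^Tu\cdot dW-\frac12\int_0^T|u|^2dt)$ has mean one, and
$W+\int_0^\cdot u\,dt$ is a Brownian motion under the equivalent probability
$D\,dP$ \cite[Ch.~VIII, \S1]{RY}.
\end{itemize}

\section{Auxiliary linear equation}\label{sect linear}

Consider the equations
\begin{equation}\label{lin}
dY_n=k_{n-1}Y_{n-1}\,dB_{n-1}-k_nY_{n+1}\,dB_n
-\tfrac12\left(k_{n-1}^2+k_n^2\right)Y_n\,dt,
\end{equation}
where each $B_n$ is the sum of $W_n$ and a continuous adapted process of finite
variation. Equation (\ref{ito}) says exactly that $X$ solves (\ref{lin}) with
\begin{equation}\label{B}
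dB_n=dW_n+X_n\,dt .
\end{equation}

\begin{lemma}\label{lem energy}
If continuous adapted processes $Y_1,\dots,Y_{m+1}$ satisfy (\ref{lin}) for
$n\le m$, then
\begin{equation}\label{energy}
d\sum_{n=1}^mY_n^2=k_m^2\left(Y_{m+1}^2-Y_m^2\right)dt-2k_mY_mY_{m+1}\,dB_m .
\end{equation}
\end{lemma}

\begin{proof}
Since $[B_i,B_j]_t=\delta_{ij}t$, It\^o's formula gives
\begin{align*}
d(Y_n^2)={}&k_n^2\left(Y_{n+1}^2-Y_n^2\right)dt-2k_nY_nY_{n+1}\,dB_n\\
&-k_{n-1}^2\left(Y_n^2-Y_{n-1}^2\right)dt+2k_{n-1}Y_{n-1}Y_n\,dB_{n-1}.
\end{align*}
The sum over $n\le m$ telescopes, and $k_0=0$.
\end{proof}

Now fix a weak solution $X$ satisfying (\ref{finite}), and let $B$ be given by
(\ref{B}). By (a), there is an $\mathbb{R}^N$-valued process $Z=Z^N$ which solves
(\ref{lin}) for $n\le N$, with $Z_n(0)=x_n$ and with the convention $Z_{N+1}=0$.
Set
\[
\rho_t=\exp\Big(-\frac12\int_0^t|X|^2ds\Big),\qquad
b_n=E\int_0^T\rho_tX_n^2(t)\,dt .
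\]
Then $\rho_T>0$ a.s. Since $d\rho=-\frac12\rho|X|^2dt$, we have
\begin{equation}\label{sum}
\sum_{n=1}^\infty b_n=2E[1-\rho_T]\le2 .
\end{equation}

\begin{lemma}\label{lem approx}
Along any sequence $N\to\infty$ for which $Nb_{N+1}\to0$, we have
$\|X-Z^N\|\to0$ in probability.
\end{lemma}

\begin{proof}
The difference $Y=X-Z^N$ solves (\ref{lin}) for $n\le N$, with $Y_n(0)=0$, and
$Y_n=X_n$ for $n>N$. Put
\[
U_t=\sum_{m=1}^N\frac{m}{k_m^2}\sum_{n=1}^mY_n^2(t)
+\int_0^t\sum_{n=1}^NY_n^2\,ds .
\]
From (\ref{energy}) and the identity
$\sum_{m=1}^Nm(Y_{m+1}^2-Y_m^2)=NY_{N+1}^2-\sum_{m=1}^NY_m^2$ we get
\[
dU=NX_{N+1}^2\,dt-\sum_{m=1}^N\frac{2m}{k_m}Y_mY_{m+1}\,dB_m,\qquad U_0=0 .
\]
Let $\varepsilon>0$ and $V=\varepsilon+U$. Define $h\in\mathbb{R}^N$ by
$h_m=-mY_mY_{m+1}/(k_mV)$, so that
$dV=NX_{N+1}^2\,dt+2V\,h\cdot(dW+X\,dt)$. By It\^o's formula,
\[
d\big(\rho\sqrt V\big)=\frac{N\rho X_{N+1}^2}{2\sqrt V}\,dt
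+\rho\sqrt V\Big(h\cdot X-\tfrac12|h|^2-\tfrac12|X|^2\Big)dt
+\rho\sqrt V\,h\cdot dW .
\]
The bracket equals $-\frac12|X-h|^2\le0$, and the last term is a local
martingale. Localization and Fatou's lemma therefore give
\[
E\big[\rho_T\sqrt{U_T}\big]\le\sqrt\varepsilon+\frac{Nb_{N+1}}{2\sqrt\varepsilon}.
\]
The infimum of the right side over $\varepsilon$ is $\sqrt{2Nb_{N+1}}$. As
$\rho_T$ is positive and does not depend on $N$, it follows that $U_T\to0$ in
probability along the given sequence. Finally,
$\|Y\|^2\le U_T+\int_0^T\sum_{n>N}X_n^2\,dt$, and the last term tends to zero
a.s.\ by (\ref{finite}).
\end{proof}

\section{Girsanov transform}\label{sect Girsanov}

The \emph{Galerkin system} driven by $W$ consists of the first $N$ equations of
(\ref{ito}), for an unknown $\xi\in\mathbb{R}^N$ with $\xi_n(0)=x_n$ and with the
convention $\xi_{N+1}=0$. Equivalently, $\xi$ solves (\ref{lin}) for $n\le N$
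with $dW_n+\xi_n\,dt$ in place of $dB_n$. The coefficients are polynomial, and
Lemma \ref{lem energy} with $m=N$ gives
\begin{equation}\label{gal}
d|\xi|^2=-k_N^2\xi_N^2\,dt,
\end{equation}
so there is no explosion. By (b), the law $\mu_N$ of $\xi$ on $H$ is determined
by $N$, $x$ and $(k_n)$.

\begin{lemma}\label{lem Girsanov}
Let $X$ and $Z^N$ be as in Section \ref{sect linear}, and let
$\eta_N=E[1\wedge\|X-Z^N\|^2]$. For every $1$-Lipschitz function $f:H\to[0,1]$,
\[
\Big|Ef(X)-\int f\,d\mu_N\Big|\le3\sqrt{\eta_N}.
\]
\end{lemma}

\begin{proof}
Write $Z=Z^N$, $Y=X-Z$, and
\[
\tau=T\wedge\inf\Big\{t:\int_0^t|Y|^2ds\ge1\Big\},\qquad
u=(Y_1,\dots,Y_N)\,1_{[0,\tau]} .
\]
Then $\|u\|\le1\wedge\|Y\|$. Let $D$ be the density given by (c). Under
$dQ=D\,dP$, the processes $\widehat W_n=W_n+\int_0^\cdot u_n\,dt$, $n\le N$, form
a Brownian motion. Let $\xi$ solve the Galerkin system driven by $\widehat W$.
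Its law under $Q$ is $\mu_N$.

On $[0,\tau]$ we have, for $n\le N$,
\[
d\widehat W_n+Z_n\,dt=dW_n+X_n\,dt=dB_n .
\]
Thus $Z$ solves the same Galerkin system up to $\tau$ (stochastic integrals are
the same under $P$ and $Q$), and $Z=\xi$ on $[0,\tau]$ by (b). So either $\xi=Z$
on all of $[0,T]$, or $\|Y\|\ge1$. In both cases
$|f(X)-f(\xi)|\le1\wedge\|Y\|$, and hence
\[
|Ef(X)-Ef(\xi)|\le\sqrt{\eta_N}.
\]
Next we use $0\le f\le1$, $ED=1$, the inequality $1-e^{-a}\le a$ and the It\^o
isometry:
\begin{align*}
\Big|Ef(\xi)-\int f\,d\mu_N\Big|&=\big|E[(1-D)f(\xi)]\big|\le E(1-D)^+\\
&\le E\Big|\int_0^Tu\cdot dW\Big|+\tfrac12E\|u\|^2
\le\sqrt{\eta_N}+\tfrac12\eta_N .
\end{align*}
Adding the two bounds proves the lemma, since $\eta_N\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $X$ and $X'$ be weak solutions starting from $x$ and satisfying
(\ref{finite}), possibly on different probability spaces. Primes denote the
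objects attached to $X'$. By (\ref{sum}) the series $\sum_n(b_n+b_n')$ converges.
Since the harmonic series diverges, $N(b_{N+1}+b'_{N+1})\to0$ along some sequence
$N_j\to\infty$. By Lemma \ref{lem approx}, both $\eta_{N_j}$ and $\eta'_{N_j}$
tend to zero. Lemma \ref{lem Girsanov} then gives
\begin{equation}\label{limit}
Ef(X)=\lim_{j\to\infty}\int f\,d\mu_{N_j}=E'f(X')
\end{equation}
for every $1$-Lipschitz $f:H\to[0,1]$. Hence $X$ and $X'$ have the same law on
$H$.

By continuity of the components, $X_n(t)$ is the limit of the averages of $X_n$
over intervals shrinking to $t$, and likewise for $X'$. These averages are
continuous linear functionals on $H$. So $X$ and $X'$ have the same finite
dimensional distributions, and therefore the same law on
$C([0,T];\mathbb{R})^{\mathbb{N}}$. \qed

\begin{remark}
By (\ref{gal}), each $\mu_N$ is carried by the closed set
$K=\{y\in H:|y(t)|\le|x|\text{ for a.e. }t\}$. Taking
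$f=1\wedge\mathrm{dist}(\cdot,K)$ in (\ref{limit}) shows that $X\in K$ a.s. Thus
every solution satisfying (\ref{finite}) has energy at most $|x|^2$, and is
a posteriori exponentially integrable. The existence of such a solution, which we
have not used, is proved in \cite{BFM}.
\end{remark}

\end{document}
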